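# Sunflower-free families whose growth rate exceeds the number of petals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f(w,k)$ be the largest size of a $w$-uniform family with no sunflower of $k$ petals, and let $B(k)=\lim_{w\to\infty}f(w,k)^{1/w}$. The best previous general lower bound is $B(k)\ge k-\frac12-O(1/k)$. We prove that $B(k)\ge k+\frac1{100}$ for all sufficiently large $k$. In particular, sunflower-free families can be exponentially larger than $k^w$, although $f(w,k)\sim k^w$ when $w$ is fixed and $k\to\infty$. We also give explicit improvements for every $k\ge4$.

## 1. Introduction

A *$k$-sunflower* consists of $k$ distinct sets whose pairwise intersections are all equal. Throughout, $k\ge3$. Abbott's inequality $f(u+v,k)\ge f(u,k)f(v,k)$ [1] shows that the limit $B(k)$ exists, possibly as $+\infty$. The Erdős–Rado conjecture [9] asserts that it is finite. The best known general upper bound is $f(w,k)\le(Ck\log w)^w$ [4, 8].

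The classical lower bound is $B(k)\ge k-1$ [9]. Abbott, Hanson and Sauer [3] proved $B(3)\ge\sqrt{10}$. Constructions of Abbott and Exoo [2] give $B(4)\ge38^{1/3}$ and $B(6)\ge146^{1/3}$. Recently, Axante, Budala, Chitic, Dumitru and Nacu [6] proved that $B(k)\ge r_k$, where $r_k$ is the larger root of
$$x^2-kx+\lceil(k-1)/2\rceil .$$
Thus $r_k=k-\frac12+O(1/k)$. To our knowledge, this is the best previous bound for every $k\ge4$.

**Theorem 1.** There is a $k_0$ such that $B(k)\ge k+\frac1{100}$ for all $k\ge k_0$.

The value $k$ is a natural barrier. Kostochka, Rödl and Talysheva [12] proved that $f(w,k)=(1+o(1))k^w$ for each fixed $w$. Moreover, a construction that excludes every possible core by a single weighted pigeonhole argument has at most $k^w$ members (see the remark in Section 2).

Our $k_0$ is very large, and we do not compute it. A separate, simpler construction improves on $r_k$ for every $k\ge4$.

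**Theorem 2.** The following lower bounds on $B(k)$ hold.

| $k$ | Previous bound $r_k$ | New bound |
|---|---|---|
| $4$ | $3.414\ldots$ | $3.44$ |
| $6$ | $5.449\ldots$ | $5.458$ |
| $8$ | $7.464\ldots$ | $7.49$ |
| even, $k\ge10$ | less than $k-\frac12$ | $k-\frac12$ |
| odd, $k\ge5$ | less than $k-\frac7{16}$ | $k-\frac25$ |

We do not improve the bound for $k=3$.

**Outline of Theorem 1.** We use non-uniform families and give a set $F$ the weight $k^{-|F|}$. Section 3 builds a family modelled on the cycles of a random permutation of $W$ points. Its members typically have about $\log W$ elements, yet its weight falls short of $1$ by at most about $7/k$. This alone gives $B(k)\ge k-o(1)$.

Section 4 takes a product of many such families and modifies it by adding new points, called markers, at many different scales. Each marker increases the weight. A sunflower would need a marker of a suitable scale in each of several factors, and there is always one marker too few.

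Logarithms are natural. We write $C+v$ for $C\cup\{v\}$ and $C-v$ for $C\setminus\{v\}$.

## 2. Preliminaries

All families are finite. A *flower* is a $k$-tuple of sets, with repetitions allowed, in which every point belongs to $0$, $1$ or $k$ entries. Its *core* $C$ is the intersection of the entries. The *petals* $F\setminus C$ of its entries $F$ are pairwise disjoint.

A family is *free* if every flower in it has all entries equal. A free family has no $k$-sunflower. Conversely, an antichain with no $k$-sunflower is free, because a repeated entry of a flower equals the core.

For families on disjoint ground sets, put
$$\mathcal A*\mathcal B=\{A\cup B:A\in\mathcal A,\ B\in\mathcal B\}.$$
The trace of a flower on any set is a flower, so a product of free families is free. The weight
$$\operatorname{wt}_b(\mathcal F)=\sum_{F\in\mathcal F}b^{-|F|}$$
is multiplicative under this product.

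**Lemma 3.** Let $b>1$. If a free family $\mathcal F$ of nonempty sets has $\operatorname{wt}_b(\mathcal F)\ge1$, then $B(k)\ge b$.

*Proof.* Let $R$ be the largest size of a member. The product of $n$ copies of $\mathcal F$ is free, has weight at least $1$, and has member sizes in $[n,nR]$. So for some $w\ge n$ it has at least $b^w/(nR)\ge b^w/(wR)$ members of size $w$. Let $n\to\infty$. ∎

*Remark.* Let $\mathcal F$ be an antichain. Suppose that for every proper subset $C$ of a member there are numbers $y_C(v)\ge0$, $v\notin C$, with sum at most $k$, such that $\sum_{v\in F\setminus C}y_C(v)\ge1$ for all members $F\supset C$. (With sum less than $k$, this is the pigeonhole proof that $C$ is not a core.) Then $\omega(C)=\sum_{F\supseteq C}k^{-|F\setminus C|}$ satisfies
$$\omega(C)\le\frac1k\sum_v y_C(v)\,\omega(C+v).$$
Downward induction gives $\operatorname{wt}_k(\mathcal F)=\omega(\varnothing)\le1$.

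We need two standard tools. The first is the Beck–Fiala rounding argument [7].

**Lemma 4.** Let every column of a real matrix $M$ have $\ell_1$-norm at most $t$. For every $y\in[0,1]^n$ there is $y'\in\{0,1\}^n$ with $\|M(y'-y)\|_\infty\le t$.

*Proof.* While fractional coordinates remain, call a row large if its $\ell_1$-norm on these coordinates exceeds $t$. There are fewer large rows than fractional coordinates. We can therefore move the fractional coordinates, preserving the values of all large rows, until another coordinate reaches $0$ or $1$. Repeat. Once a row stops being large, its value changes by at most $t$ in total. ∎

The second tool averages local solutions, a device familiar from design theory (see, for example, [10]).

**Lemma 5.** Fix $s\ge1$ and let $n\ge2s-1$. For every real function $e$ on the $(s-1)$-subsets of $[n]$, there is a function $g$ on the $s$-subsets such that
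$$\sum_{v\notin C}g(C+v)=e(C)\quad\text{for all }C,\qquad \|g\|_\infty=O_s(\|e\|_\infty/n).$$

*Proof.* The inclusion matrix between the $(s-1)$-subsets and the $s$-subsets of a $(2s-1)$-set is invertible [11]. For each $(2s-1)$-set $J$, let $g_J$ solve the equations inside $J$, and extend it by zero. Then $\|g_J\|_\infty=O_s(\|e\|_\infty)$. Put $g=\binom{n-s+1}{s}^{-1}\sum_Jg_J$. Each $(s-1)$-set lies in $\binom{n-s+1}{s}$ sets $J$, and each $s$-set lies in $\binom{n-s}{s-1}$ of them. Both claims follow. ∎

## 3. The building block

Fix an integer $W\ge2$ and a function $\ell:\{1,\dots,W\}\to[1,\infty)$. Put $\ell(0)=0$ and
$$\Lambda=\sum_{q=1}^W\frac{\ell(q)-\ell(q-1)}q .$$
In Sections 3 and 4, *weight* means $\operatorname{wt}_k$. Asymptotic notation refers to $k\to\infty$ with all other parameters fixed, unless stated otherwise.

The ground set $V$ will be a disjoint union of classes $V_1,\dots,V_W$. A point $v\in V_j$ has *mass* $m(v)=j$. For $C\subseteq V$, write
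$$m(C)=\sum_{v\in C}m(v),\qquad r(C)=W-m(C),\qquad s(C)=|C\cap V_1|.$$
Call $C$ *admissible* if $r(C)\ge0$. A *complex* is a family $X$ of admissible sets that is closed under taking subsets. For $C\in X$, put
$$N_X(C)=\{v\notin C:C+v\in X\}.$$

**Proposition 6.** For all large $k$ there are classes with $|V_j|=k/j+O(1)$ and a complex $X$ with the following properties.

1. If $C\in X$ and $r=r(C)\ge1$, then $m(N_X(C))\le kr-\ell(r)$.
2. The admissible sets outside $X$ have total weight $O(1/k)$.
3. The family $\mathcal U=\{F\in X:m(F)=W\}$ has weight at least $1-(\Lambda+6+o(1))/k$.

The family $\mathcal U$ is free. Indeed, a flower with core $C$ has $k$ disjoint petals of mass $r(C)$ inside $N_X(C)$, so property 1 forces $r(C)=0$. It is essential below that the constant $6$ does not depend on $W$.

*Proof.* Let $A$ be a large constant, to be chosen in terms of $W$ and $\ell$. We write $O_*(1)$ for a quantity bounded in terms of $W$ and $\ell$ **independently of $A$**, once $k$ is large in terms of $A$.

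Define
$$a(S)=\prod_{v\in S}(2^{m(v)}-1),\qquad \Phi(r)=A\,2^{W-r}\sum_{j=1}^r(2^j-1),$$
with $a(\varnothing)=1$ and $\Phi(0)=0$. Take
$$|V_j|=\left\lfloor\frac{k+\Phi(j)-\Phi(j-1)}j\right\rfloor .$$
Then
$$\sum_{S\subseteq C}a(S)=2^{m(C)},\qquad \sum_{j\le r}j|V_j|=kr+\Phi(r)+O_*(1).\tag{1}$$

**Step 1: a sparse family of forbidden sets.** For a family $\mathcal D$ of nonempty admissible sets, put
$$d_j(S)=|\{v\in V_j\setminus S:S+v\in\mathcal D\}|,$$
$$\kappa(C)=\sum_{j=1}^{r(C)}j\Big(|V_j\setminus C|-\sum_{S\subseteq C}d_j(S)\Big).$$
We construct $\mathcal D$ so that
$$d_j(S)=A\,a(S)\frac{2^j-1}{j}+O_*(1)\qquad\text{whenever }j\le r(S),\tag{2}$$
$$0\le kr-\ell(r)-\kappa(C)\le2s(C)+4\qquad\text{whenever }r=r(C)\ge1.\tag{3}$$
By (1), substituting any values that satisfy (2) into $\kappa(C)$ gives
$$\kappa(C)=k\,r(C)+O_*(1).\tag{4}$$

Say that a set has *shape* $(s,h)$ if it has $s$ points in $V_1$ and $h$ other points. We decide membership in $\mathcal D$ one shape at a time, in lexicographic order. Stage $(s,h)$ determines those $d_j(S)$ for which the sets $S+v$, $v\in V_j\setminus S$, are admissible of shape $(s,h)$. Call these pairs $(S,j)$ *current*. Assume that (2) holds for all earlier pairs.

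We first choose fractional values $y(Q)$ for the admissible sets $Q$ of shape $(s,h)$. Start with $y_0(Q)=A\,a(Q)/k$. For every current pair,
$$\sum_{v\in V_j\setminus S}y_0(S+v)=A\,a(S)\frac{2^j-1}{j}+o(1).\tag{5}$$
If $s=0$, put $y=y_0$.

Suppose $s\ge1$, and let $C$ have shape $(s-1,h)$ with $r=r(C)\ge1$. Every term $d_j(S)$ in $\kappa(C)$, except $d_1(C)$, was determined at an earlier stage. Let $\tau(C)$ be the real number which, substituted for $d_1(C)$, makes
$$\kappa(C)=kr-\ell(r)-(s+1).$$
By (4), $\tau(C)=A\,a(C)+O_*(1)$. Hence, by (5),
$$e(C):=\tau(C)-\sum_{v\in V_1\setminus C}y_0(C+v)=O_*(1).$$
Apply Lemma 5 on $V_1$, separately for each choice of $C\setminus V_1$. This gives values
$$y(Q)=y_0(Q)+O_*(1)/k\qquad\text{with}\qquad\sum_{v\in V_1\setminus C}y(C+v)=\tau(C).\tag{6}$$
Since $a(Q)\ge1$, all $y(Q)$ lie in $[0,1]$ if $A$ exceeds the implied constant in (6) and $k$ is large.

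In either case, round $y$ by Lemma 4 and let the result be the indicator of $\mathcal D$ on this shape. The matrix has one row for each current pair $(S,j)$. This row is supported on the sets $S+v$ with $v\in V_j\setminus S$. Its nonzero entries equal $1$ if $j=1$ and $1/W$ otherwise. Each column has norm at most $s+h/W\le s+1$.

Rounding therefore changes each sum $\sum_{v\in V_j\setminus S}y(S+v)$ by at most $W(s+1)$. With (5) and (6), this proves (2) for the current pairs. If $s\ge1$, we also get $|d_1(C)-\tau(C)|\le s+1$. This proves (3) for $C$, since $s=s(C)+1$.

The number of stages is bounded in terms of $W$, and none of the implied constants depends on $A$. So one choice of $A$ works at every stage. Fix it. All the numbers $d_j(S)$ are now $O(1)$.

**Step 2: the complex.** Let $X_0$ consist of the admissible sets that contain no member of $\mathcal D$. Take $C\in X_0$ with $r(C)\ge1$. If $S\subseteq C$ and $S+v\in\mathcal D$, then $v\notin C$. Thus $\kappa(C)$ counts the mass of $N_{X_0}(C)$, except that an excluded point may be subtracted more than once. Hence
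$$\kappa(C)\le m(N_{X_0}(C))\le\kappa(C)+O(1).\tag{7}$$
Call $C$ *bad* if the first inequality is strict. In that case there are distinct $S,S'\subseteq C$ and a point $v\notin C$ with $S+v,\ S'+v\in\mathcal D$.

There are $O(k^{i-1})$ bad sets of size $i$. To see this, we may assume that some point $u$ lies in $S'\setminus S$. Choose $C-u$ in $O(k^{i-1})$ ways, and its subsets $S$ and $S'-u$ in $O(1)$ ways. The condition $S+v\in\mathcal D$ leaves $O(1)$ choices for $v$. The condition $S'+v\in\mathcal D$ then leaves $O(1)$ choices for $u$.

For each bad $C$, choose $O(1)$ points of $N_{X_0}(C)$ whose removal leaves mass at most $\kappa(C)$. Let $\mathcal D'$ consist of the sets $C+v$ for these chosen points $v$. Let $X$ consist of the members of $X_0$ that contain no member of $\mathcal D'$. Property 1 follows from (3).

The numbers of $i$-sets in $\mathcal D$ and $\mathcal D'$ are $O(k^{i-1})$ and $O(k^{i-2})$, respectively. The admissible supersets of a given $i$-set have total weight $O(k^{-i})$. This proves property 2, and also
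$$\operatorname{wt}_k(X_0\setminus X)=O(k^{-2}).\tag{8}$$

**Step 3: the weight.** Define $p$ on admissible sets by $p(\varnothing)=1$ and
$$p(Q)=\sum_{v\in Q}p(Q-v)\,\frac{m(v)}{k\,r(Q-v)} .$$
If $m(F)=W$, then $p(F)=k^{-|F|}$. Indeed, draw the points of $F$ without replacement, with probabilities proportional to their masses. Then $k^{|F|}p(F)$ is the total probability of all possible orders.

Let $\mathcal U_0=\{F\in X_0:m(F)=W\}$. Summing the recursion over the nonempty $Q\in X_0$ gives
$$1-\operatorname{wt}_k(\mathcal U_0)=\sum_{\substack{C\in X_0\\ r(C)\ge1}}p(C)\left(1-\frac{m(N_{X_0}(C))}{k\,r(C)}\right).$$
By (3) and (7), it follows that
$$k\big(1-\operatorname{wt}_k(\mathcal U_0)\big)\le\sum_{\substack{C\subseteq V\\ r(C)\ge1}}p(C)\,\frac{\ell(r(C))+2s(C)+4}{r(C)}.\tag{9}$$

Consider the Markov chain with $R_0=W$ that moves from $R\ge1$ to a uniformly random element of $\{0,\dots,R-1\}$ and stops at $0$. Let $s_n$ be the number of steps of length $1$ among the first $n$ steps. Expand $p(C)$ as a sum over the orderings of $C$. Since $j|V_j|/k\to1$ for every $j$, the right side of (9) tends to
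$$\mathbb E\sum_{n:\,R_n\ge1}\frac{\ell(R_n)+2s_n+4}{R_n}.\tag{10}$$

From a state $R\ge q\ge1$, the chain moves below $q$ with probability $q/R$. Started from any state at least $q$, it makes such a move exactly once. Therefore
$$\mathbb E\sum_{n:\,R_n\ge q}\frac1{R_n}=\frac1q.\tag{11}$$
So the terms $\ell(R_n)$ and $4$ contribute $\Lambda$ and $4$ to (10).

By (11) with $q=1$, the expected number of steps of length $1$ is $1$. After any such step, the remaining sum of $1/R_n$ has conditional expectation at most $1$. Hence the term $2s_n$ contributes at most $2$. Thus (10) is at most $\Lambda+6$, and (8) gives property 3. ∎

## 4. Proof of Theorem 1

### 4.1 The construction

Fix a large integer $T$, and put $M_t=200^t$ and $W=M_{T+1}$. Apply Proposition 6 with
$$\ell(r)=1+\frac73\sum_{t\ge1:\ M_{t+1}\le r}M_t,\qquad\text{so that}\qquad\Lambda=1+\frac{7T}{600}.$$
For $1\le t\le T$, define
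$$I_t=\{j\in\mathbb Z:M_t<j\le\tfrac76M_t\},\qquad Y_t=\bigcup_{j\in I_t}V_j,\qquad\varepsilon_t=\sum_{j\in I_t}\frac1j .$$
Then $|Y_t|=\varepsilon_tk+O(1)$ and $\varepsilon_t\le\log\frac76<\frac16$.

Take $T$ disjoint copies of $V$, indicated by superscripts, and let
$$\mathcal P=\mathcal U^1*\cdots*\mathcal U^T .$$
This family is free. A *position* is a pair $(i,t)$ with $1\le i<T$ and $1\le t\le T$, and $t$ is its *scale*. The *special pairs* at position $(i,t)$ are the sets $\{v^i,v^{i+1}\}$ with $v\in Y_t$. For each position, introduce one new point $z_{i,t}$, called a *marker*.

Our family $\mathcal F$ has two kinds of members.

* The *unmarked* members are the sets in $\mathcal P$ that contain no special pair.
* Suppose that $P\in\mathcal P$ contains exactly one special pair $e$, at position $(i,t)$, and that $P\cap(Y_t^i\cup Y_t^{i+1})=e$. Then, for each of the two points $u\in e$, the set $P-u+z_{i,t}$ is a *marked* member.

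For a marked member, call $P$ its *parent*, $u$ its *missing point*, and the other point $\bar u$ of $e$ its *label*. The label is the member's only point in $Y_t^i\cup Y_t^{i+1}$, so the member determines $u$ and $P$. No member of $\mathcal F$ contains a special pair.

### 4.2 The family is free

**Lemma 7.** For large $k$, the family $\mathcal F$ is free.

*Proof.* Consider a flower in $\mathcal F$ with core $C$.

Suppose first that $C$ contains a marker $z_{i,t}$. The $k$ labels lie in $Y_t^i\cup Y_t^{i+1}$, which has fewer than $k$ points. So two entries have the same label. This point lies in $C$, and hence is the label of every entry. All entries therefore have the same missing point $u$. Replacing $z_{i,t}$ by $u$ gives a flower in $\mathcal P$, so all entries are equal.

Now suppose that $C$ contains no marker. Then each marker occurs in at most one entry. Put
$$C_i=C\cap V^i,\qquad \rho_i=r(C_i),\qquad N_i=N_{X^i}(C_i).$$
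Call a marked entry *passive* if its label lies in $C$, and *active* otherwise. Let $\alpha_i$ be the sum of $m(u)$ over the active entries whose missing point $u$ lies in $V^i$. Define $\pi_i$ in the same way for the passive entries. We claim that
$$\alpha_i\ge\ell(\rho_i)\qquad\text{whenever }\rho_i\ge1.\tag{12}$$

The traces of the petals on $V^i$ are disjoint subsets of $N_i$, of total mass $k\rho_i-\alpha_i-\pi_i$. Let $u\in V^i$ be the missing point of a passive entry with parent $P$. Then:

* $u\in N_i$, because $u\notin C$ and $C+u\subseteq P$.
* $u$ lies in no petal, because every entry contains $\bar u$ and no entry contains a special pair.
* No other passive entry has missing point $u$. Such an entry would have a different marker of the same scale, and hence a different label. Both labels would lie in $C\subseteq P$, so $P$ would contain two special pairs.

These missing points therefore contribute a further mass $\pi_i$ to $N_i$. Hence $k\rho_i-\alpha_i\le m(N_i)$, and property 1 of Proposition 6 gives (12).

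Suppose that there is an active entry, and let $t$ be the largest scale of one. To each active entry at a position $(i,t)$, assign the edge $\{i,i+1\}$ of the path on $\{1,\dots,T\}$. Both points of its special pair lie in its parent but outside $C$, so $\rho_i,\rho_{i+1}>M_t$.

The assigned edges are distinct, so they cover more indices than there are edges. Each entry has only one missing point. Hence there is a covered index $j$ such that no active entry of scale $t$ has its missing point in $V^j$. At each smaller scale, at most two markers involve the copy $V^j$. Since $\rho_j>M_t$, we get
$$\alpha_j\le2\cdot\frac76\sum_{1\le t'<t}M_{t'}<\ell(\rho_j),$$
which contradicts (12).

So there is no active entry, and (12) gives $\rho_i=0$ for all $i$. Thus $C$ has mass $W$ in every copy. No marked member contains such a set, so every entry is unmarked and equals $C$. ∎

### 4.3 The weight

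The subsets of $V$ with exactly $c_j$ points in each $V_j$ have total weight
$$\prod_j\binom{|V_j|}{c_j}k^{-c_j}=\prod_j\frac1{j^{c_j}c_j!}+o(1).$$
By Cauchy's formula, the product on the right is the probability that a uniformly random permutation of $R=\sum_jjc_j$ points has $c_j$ cycles of length $j$ for every $j$. In such a permutation, if $j_1+\dots+j_n\le R$, the expected number of ordered tuples of distinct cycles with lengths $j_1,\dots,j_n$ is $1/(j_1\cdots j_n)$ (see [5]). We use three consequences.

**(a)** For $0\le R\le W$, the sets of mass $R$ have total weight $1+o(1)$.

**(b)** We have $\sum_{m(F)=W}|F|\,k^{-|F|}=H_W+o(1)$, where $H_W=\sum_{j\le W}1/j$.

**(c)** For $v\in Y_t$, the sets $F$ of mass $W$ with $F\cap Y_t=\{v\}$ have total weight at least $(q_t-o(1))/k$, where
$$q_t=1-\varepsilon_t+\frac{\varepsilon_t^2}2-\frac{\varepsilon_t^3}6 .$$

For (c), let $Z$ count the cycles with lengths in $I_t$ in a random permutation of $W-m(v)$ points. The weight in question is $(\mathbb P(Z=0)+o(1))/k$. Since $4\max I_t\le W$, we have $\mathbb E\binom Zn=\varepsilon_t^n/n!$ for $n\le3$. Bonferroni's inequality gives $\mathbb P(Z=0)\ge q_t$.

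We now estimate $\operatorname{wt}_k(\mathcal F)$. By property 3 of Proposition 6,
$$\operatorname{wt}_k(\mathcal P)\ge1-\frac{T(\Lambda+6)+o(1)}k .$$

*Loss.* By (a), the members of $\mathcal P$ containing a given special pair have weight at most $(1+o(1))k^{-2}$. Deleting the members that contain a special pair at position $(i,t)$ therefore costs at most $(\varepsilon_t+o(1))/k$.

*Gain.* For $v\in Y_t$, let $\beta(v)/k$ be the weight of $\{F\in\mathcal U:F\cap Y_t=\{v\}\}$. By (c) and property 2 of Proposition 6,
$$\sum_{v\in Y_t}\beta(v)\ge(q_t-o(1))|Y_t|-O(1).$$
Consider the sets $P\in\mathcal P$ whose intersection with $Y_t^i\cup Y_t^{i+1}$ is a special pair. By Cauchy–Schwarz, their weight is
$$\operatorname{wt}_k(\mathcal U)^{T-2}\sum_{v\in Y_t}\frac{\beta(v)^2}{k^2}\ \ge\ \frac{\varepsilon_tq_t^2-o(1)}k .$$
The members of $\mathcal P$ containing two special pairs have weight $O(k^{-2})$. Indeed, the union of two such pairs is one of $O(k^2)$ four-point sets or one of $O(k)$ three-point sets. Every other $P$ counted above is the parent of two marked members, each of size $|P|$. So the marked members at position $(i,t)$ have weight at least $(2\varepsilon_tq_t^2-o(1))/k$.

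Summing over all positions gives
$$\operatorname{wt}_k(\mathcal F)\ge1+\frac{G_T-o(1)}k,$$
where
$$G_T=(T-1)\sum_{t=1}^T\varepsilon_t(2q_t^2-1)-T\Big(7+\frac{7T}{600}\Big).$$

The marked members have total weight $O(1/k)$ and bounded size. Hence (a) and (b) give
$$\sum_{F\in\mathcal F}|F|\,k^{-|F|}\le TH_W+o(1).$$
For fixed $c>0$, the inequality $(1+c/k)^{-n}\ge1-cn/k$ now yields
$$\operatorname{wt}_{k+c}(\mathcal F)\ge1+\frac{G_T-c\,TH_W-o(1)}k.\tag{13}$$

It remains to choose $T$. As $t\to\infty$,
$$\varepsilon_t\to\log\tfrac76=0.15415\ldots,\qquad q_t\to0.8571\ldots,$$
so $\varepsilon_t(2q_t^2-1)$ tends to a limit greater than $0.072$. Also $H_W/T\to\log200<5.3$ as $T\to\infty$. Therefore
$$\lim_{T\to\infty}\frac{G_T}{TH_W}>\frac{0.072-7/600}{5.3}>0.011 .$$
Fix $T$ with $G_T>0.011\,TH_W$, and take $c=1/100$. By (13), $\operatorname{wt}_{k+c}(\mathcal F)>1$ for all large $k$. Lemmas 7 and 3 complete the proof of Theorem 1. ∎

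## 5. Proof of Theorem 2

The next lemma generalizes the recursion of [6]. The bound $r_k$ is the case in which $\mathcal N$ consists of $k-1$ singletons and $\mathcal E$ is a largest collection of disjoint pairs of these points.

**Lemma 8.** Let $\mathcal N$ and $\mathcal E$ be disjoint, nonempty, free families of nonempty subsets of one ground set. Suppose that:

* **(A)** no $k-1$ pairwise disjoint members of $\mathcal N\cup\mathcal E$ include a member of $\mathcal E$;
* **(B)** no flower in $\mathcal N\cup\mathcal E$ has an entry in $\mathcal N$ and at least two entries in $\mathcal E$.

If $b>1$ and
$$\operatorname{wt}_b(\mathcal N)+\frac b{b-1}\operatorname{wt}_b(\mathcal E)>1,\tag{14}$$
then $B(k)\ge b$.

*Proof.* Let $\mathcal A_0$ be the empty family. Define $\mathcal A_{n+1}=(\mathcal N*\mathcal A_n)\cup\mathcal E$, with $\mathcal A_n$ placed on new points. By (A) and induction, no $\mathcal A_n$ has $k-1$ pairwise disjoint members.

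We show by induction that each $\mathcal A_n$ is free. Both $\mathcal N*\mathcal A_n$ and $\mathcal E$ are free. By (B), a flower that uses both has exactly one entry in $\mathcal E$. Its core then misses the ground set of $\mathcal A_n$. The other entries give $k-1$ pairwise disjoint members of $\mathcal A_n$, which is impossible.

For the same reason, adding a new singleton as a member of $\mathcal A_n$ leaves it free. The resulting weight is
$$\frac1b+\operatorname{wt}_b(\mathcal E)\sum_{i=0}^{n-1}\operatorname{wt}_b(\mathcal N)^i .$$
By (14), this exceeds $1$ for large $n$. Apply Lemma 3. ∎

Condition (B) holds automatically if some point $z$ lies in every member of $\mathcal E$ and in no member of $\mathcal N$.

**Odd $k\ge5$.** Let $\mathcal N$ be the edge set of two disjoint copies of $K_k$. Its maximum degree and matching number are both $k-1$, so it is free. Let each member of $\mathcal E$ consist of one edge from each copy and a common new point $z$. This is a product of free families. A violation of (A) would give $k$ disjoint edges in $\mathcal N$.

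For $b=k-\frac25$, inequality (14) becomes
$$\frac{k^2(k-1)^2}{4b^2(b-1)}>\frac k5+\frac4{25}.$$
We have $k(k-1)^2-b^2(b-1)=0.2k^2-0.28k+0.224>0$. So the left side exceeds $k/4$, which suffices.

**Even $k$.** Take disjoint sets $Y$ and $Y'$ of sizes $k+1$ and $k/2-1$. Give their points masses $1$ and $2$, respectively, so the total mass is $2k-1$. From the complete graph on $Y$, delete $k/2+1$ edges that cover all vertices. The resulting graph $\Gamma$ has $k^2/2-1$ edges and maximum degree at most $k-1$.

Let $\mathcal N$ consist of the edges of $\Gamma$ and the singletons of $Y'$. Since the total mass is less than $2k$, the petals of any $k$-sunflower of sets of equal mass are single points of $Y$. In particular, $\mathcal N$ is free. Likewise, (A) holds whenever every member of $\mathcal E$ has mass $4$ in $Y\cup Y'$.

*The case $k\ge6$.* Let $\mathcal E_0$ consist of the pairs in $Y'$, the four-subsets of $Y$, and the unions of an edge of $\Gamma$ with a point of $Y'$. All these sets have mass $4$. Each set of mass $3$ lies in at most $k-1$ of them, so $\mathcal E_0$ is free.

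Obtain $\mathcal E$ by adding a common new point $z$ to every member. Inequality (14) reads
$$\frac{k/2-1}b+\frac{k^2/2-1}{b^2}+\frac{\operatorname{wt}_b(\mathcal E_0)}{b-1}>1,\tag{15}$$
where
$$b^2\operatorname{wt}_b(\mathcal E_0)=\binom{k/2-1}2+\frac{(k/2-1)(k^2/2-1)}b+\frac1{b^2}\binom{k+1}4 .$$
The left side of (15) exceeds $1.0003$ for $(k,b)=(6,\,5.458)$, and exceeds $1.001$ for $(k,b)=(8,\,7.49)$.

For $k\ge10$ and $b=k-\frac12$, inequality (15) is equivalent to
$$b^2\operatorname{wt}_b(\mathcal E_0)>\frac{(k+3)(2k-3)}8 .$$
Estimating term by term,
$$b^2\operatorname{wt}_b(\mathcal E_0)\ge(k-2)\Big(\frac{k-4}8+\frac k4+\frac k{24}\Big)=\frac{(k-2)(5k-6)}{12}.$$
This exceeds the required value by $(4k^2-41k+51)/24>0$.

*The case $k=4$.* Let $Y=\{1,\dots,5\}$ and $Y'=\{y\}$, and let the non-edges of $\Gamma$ be $12$, $34$ and $45$. Let $\mathcal E$ consist of the five four-subsets of $Y$ together with $\{y,3,4\}$ and $\{y,4,5\}$. Each set of mass $3$ lies in at most two members, so $\mathcal E$ is free.

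Suppose that a flower violates (B), and let its core have mass $\mu\le2$. The union of its entries has mass at least
$$\mu+2(4-\mu)+2(2-\mu)=12-3\mu .$$
The total mass is $7$, so $\mu=2$ and the core is a member of $\mathcal N$. If the core is $\{y\}$, any two entries from $\mathcal E$ also share the point $4$. If the core is an edge of $\Gamma$, the entries from $\mathcal E$ are four-subsets of $Y$, and any two share at least three points. Both cases are impossible, so (B) holds.

At $b=3.44$, the left side of (14) is
$$\frac1b+\frac7{b^2}+\frac1{b-1}\Big(\frac2{b^2}+\frac5{b^3}\Big)>1.001 .$$
This completes the proof of Theorem 2. ∎
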